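\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbt}{\mathbb T}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the vanishing dissipation limit]
{A short proof of the vanishing dissipation limit to planar rarefaction waves in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.-A. Li, D. Wang and Y. Wang proved that a planar rarefaction wave of arbitrary strength is the limit of smooth solutions of the three-dimensional compressible Navier-Stokes-Fourier equations on $\bbr\times\bbt^2$, at the rate $\eps^{1/6}|\ln\eps|^2$ in the dissipation parameter $\eps$. We give a short proof of this theorem. It covers all the non-planar initial data admitted in their work, and it also gives the rate $\eps^{1/5}|\ln\eps|^2$. No hyperbolic correction wave is constructed. After space and time are scaled by different factors, one energy inequality controls the derivatives of all orders together. We use it twice: on the line, to produce an exact planar viscous solution, and then in three dimensions, to perturb that solution.
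\end{abstract}

\maketitle

\section{Introduction}

A viscous, heat-conducting, ideal polytropic gas is governed by the compressible Navier-Stokes-Fourier equations
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho\bv)=0,\\
(\rho\bv)_t+\dv(\rho\bv\otimes\bv)+\nabla p=\eps\dv\mathbb S,\\
(\rho E)_t+\dv(\rho E\bv+p\bv)=\eps\kappa\Delta\theta+\eps\dv(\mathbb S\bv).
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$, the velocity $\bv=(v_1,v_2,v_3)$ and the temperature $\theta>0$. They determine
\[
p=R\rho\theta,\qquad E=\frac{R\theta}{\gamma-1}+\frac{|\bv|^2}2,\qquad
\mathbb S=\mu\big(\nabla\bv+(\nabla\bv)^\top\big)+\lambda\dv\bv\,\mathbb I .
\]
The constants $\gamma>1$, $R,\mu,\kappa>0$ and $\lambda\ge-\frac23\mu$ are fixed, while $\eps>0$ tends to zero. The spatial domain is $\Omega=\bbr\times\bbt^2$, with $\bbt=\bbr/\mathbb Z$. As $x_1\to\pm\infty$ the solution approaches constant states $(\rho_\pm,\bv_\pm,\theta_\pm)$, where $\rho_\pm,\theta_\pm>0$ and $\bv_\pm=(v_{1\pm},0,0)$. We assume that these states are joined by a rarefaction wave of the Euler equations, that is, of \eqref{NS} with $\eps=0$.

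Such a wave is unique among the bounded admissible solutions of the multi-dimensional Riemann problem \cite{CC,FKV}, so one expects to recover it from \eqref{NS} as $\eps\to0$. In one dimension this was shown by Xin \cite{X93} for isentropic flow and by Jiang, Ni and Sun \cite{JNS} for heat-conducting flow. L.-A. Li, D. Wang and Y. Wang treated two-dimensional isentropic flow in \cite{LWW2} and the system \eqref{NS} in \cite{LWW3}. Planar waves adjacent to vacuum were later studied in \cite{BWX,HLWX}.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{LWW3}. In that work the rarefaction wave is smoothed over a width $\delta$ and then corrected by a hyperbolic wave, which solves a linearized Euler system and is estimated through a diagonalization and weighted norms. The remaining perturbation is controlled by the relative entropy and by separate, term-by-term estimates of the first and second derivatives, under three {\it a priori} assumptions of different sizes. We need one {\it a priori} assumption and one energy inequality, for the following reasons.

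First, we measure time in units of $\delta$ and length in units of $\sqrt{\eps\delta}$. The dissipation then has unit size, and the terms containing the slope of the wave have coefficients of size $(1+\tau)^{-1}$ in the new time $\tau$. These are square integrable, so every such term with a dissipated factor is harmless. The other leading terms have a good sign because the wave is expansive. Second, in the unknowns $(\ln\rho,\bv,\theta)$ the inviscid nonlinearity is bilinear, and its undifferentiated factor involves only the dissipated variables $\bv,\theta$. It is estimated in a few lines, at all orders at once. Third, the viscous error of the smoothed wave, which the hyperbolic wave was designed to cancel, depends only on $x_1$. In the scaled variables it is too large in a three-dimensional norm, but small in a one-dimensional norm. We therefore apply our estimate on the line to obtain an exact planar solution, and apply it again in three dimensions around that solution, where no error term is left.

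Several ingredients come from earlier work. The smoothing by the Burgers equation is due to Matsumura and Nishihara \cite{MNh}, and its $\eps$-dependent form to Xin \cite{X93}. Lemma \ref{lem-low} is the linearization of the classical relative entropy inequality for rarefaction waves; see \cite{KMN,FKV,LWW}. The good sign in the differentiated mass equation is used in \cite{LWW3}, whose bounds also display the length $\sqrt{\eps\delta}$. Huang and Li \cite{HL} improved the one-dimensional isentropic rate by a change of scaling, and our scaled system has the form of a singular limit problem in the sense of Klainerman and Majda \cite{KM}. Perturbing an exact planar viscous solution goes back at least to Xin \cite{X90} for scalar laws. For \eqref{NS} in $\bbr^3$ it was recently used for the large-time stability of weak rarefaction waves \cite{DHLX} and for the vanishing dissipation limit to weak contact discontinuities \cite{GHLW}.

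We now describe the wave. As in \cite{LWW3}, it belongs to the third family. Let $c=\sqrt{\gamma R\theta}$ be the sound speed and let $B_\pm=v_{1\pm}+c_\pm$, so that $B_-<B_+$. The 3-rarefaction curve $\Gamma(B)=(\rho,\bv,\theta)(B)$, parametrized by $B=v_1+c\in[B_-,B_+]$, is given by
\begin{equation}\label{curve}
\begin{gathered}
c=c_-+\frac{\gamma-1}{\gamma+1}(B-B_-),\qquad \bv=(B-c,0,0),\\
\rho=\rho_-\Big(\frac c{c_-}\Big)^{\frac2{\gamma-1}},\qquad
\theta=\theta_-\Big(\frac c{c_-}\Big)^2 .
\end{gathered}
\end{equation}
Our assumption on the end states is that $\Gamma(B_+)=(\rho_+,\bv_+,\theta_+)$. The planar rarefaction wave is
\begin{equation}\label{fan}
(\rho^r,\bv^r,\theta^r)\Big(\frac{x_1}t\Big)=\Gamma(B^r),\qquad
B^r=\max\Big\{B_-,\min\Big\{\frac{x_1}t,B_+\Big\}\Big\}.
\end{equation}
We solve \eqref{NS} with the initial data
\begin{equation}\label{data}
(\rho,\bv,\theta)(0,x)=\Gamma\Big(B_0\Big(\frac{x_1}\delta\Big)\Big)+\zeta(x),\qquad
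B_0(s)=\frac{B_++B_-}2+\frac{B_+-B_-}2\tanh s,
\end{equation}
where $\zeta$ may depend on all three space variables. The result is the following.

\begin{theorem}\label{main}
Let the wave \eqref{fan} have arbitrary strength, let $T>0$, and let $k\ge2$ be an integer. There exist $\eps_0,m_0>0$ with the following property. Suppose that $0<\eps<\eps_0$ and
\begin{equation}\label{hyp}
\eps^{\frac15}|\ln\eps|\le\delta\le1,\qquad
\sum_{|\alpha|\le k}(\eps\delta)^{|\alpha|}\|\partial^\alpha\zeta\|_{L^2(\Omega)}^2
\le m_0\,\eps^{\frac52}\delta^{\frac32}.
\end{equation}
Then \eqref{NS}, \eqref{data} has a unique solution $(\rho^\eps,\bv^\eps,\theta^\eps)$ on $[0,T]$ such that $\rho^\eps,\theta^\eps$ are bounded away from zero and
\begin{equation}\label{reg}
\begin{cases}
(\rho^\eps-\rho^r,\bv^\eps-\bv^r,\theta^\eps-\theta^r)\in C([0,T];L^2(\Omega)),\\
(\nabla\rho^\eps,\nabla\bv^\eps,\nabla\theta^\eps)\in C([0,T];H^{k-1}(\Omega)),\\
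(\nabla^{k+1}\bv^\eps,\nabla^{k+1}\theta^\eps)\in L^2(0,T;L^2(\Omega)).
\end{cases}
\end{equation}
It is $C^\infty$ if $\zeta\in\bigcap_nH^n(\Omega)$. For each $h\in(0,T]$ there is a constant $C_{h,T}$, independent of $\eps$, $\delta$ and $\zeta$, such that
\begin{equation}\label{rate}
\sup_{h\le t\le T}\Big\|(\rho^\eps,\bv^\eps,\theta^\eps)(t,x)
-(\rho^r,\bv^r,\theta^r)\Big(\frac{x_1}t\Big)\Big\|_{L^\infty(\Omega)}
\le C_{h,T}\,\delta|\ln\eps| .
\end{equation}
In particular, for $0<b\le\frac15$, the choice $\delta=\eps^b|\ln\eps|$ yields a family of smooth solutions that converges to the wave at the rate $\eps^b|\ln\eps|^2$ on $[h,T]\times\Omega$, and pointwise in $\bbr^+\times\Omega$.
\end{theorem}

\begin{remark}
The case $k=2$, $b=\frac16$ is Theorem 1.1 of \cite{LWW3}. The solutions constructed there have the data \eqref{data} with $\|\nabla^i\zeta\|_{L^2}^2=O(\eps^{4-i}\delta^{-7-i})$ for $i=0,1,2$. For these data the sum in \eqref{hyp} is
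\[
O(\eps^4\delta^{-7})=\eps^{\frac52}\delta^{\frac32}\cdot
O\big(\eps^{\frac1{12}}|\ln\eps|^{-\frac{17}2}\big).
\]
Hence Theorem \ref{main} applies to every family considered in \cite{LWW3}.
\end{remark}

\begin{remark}
The only result on \eqref{NS} that we use without proof is the classical local existence theorem at fixed $\eps$, stated as Lemma \ref{lem-loc}. It is taken for granted in \cite{LWW3} as well.
\end{remark}

Section 2 introduces the scaled system and the smooth rarefaction wave. In Section 3 we derive Theorem \ref{main} from an {\it a priori} estimate, which is proved in Section 4.

We write $\|\cdot\|_n$ for the $H^n$ norm in the scaled variables, and $\|\cdot\|=\|\cdot\|_0$. Constants $C$ depend only on the end states, the physical constants and the number of derivatives involved. Constants $C_T$ may also depend on $T$. A repeated index $j$ is summed from $1$ to $3$.

\section{Approximate Rarefaction Wave and Preliminaries}

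\subsection{The scaled system}
Replacing $\theta$ by $R\theta$ and $\kappa$ by $\kappa/R$, we may assume that $R=1$. Set
\begin{equation}\label{scale}
\eta=\sqrt{\eps/\delta},\qquad \ell=\eta\delta=\sqrt{\eps\delta},\qquad
\tau=\frac t\delta,\qquad y=\frac x\ell .
\end{equation}
Then $\tau\in[0,T/\delta]$ and $y\in\Omega_\ell:=\bbr\times(\bbr/\ell^{-1}\mathbb Z)^2$. Note that $\eta\delta^{1/2}=\eps^{1/2}$. The first condition in \eqref{hyp} gives
\begin{equation}\label{eta}
\eta\le\delta^2|\ln\eps|^{-\frac52}.
\end{equation}
Outside the proof of Theorem \ref{main} we assume only that
\begin{equation}\label{par}
0<\eta\le\delta\le1.
\end{equation}
From now on, spatial derivatives are taken with respect to $y$.

Let $\sigma=\ln\rho$, $w=(\bv,\theta)$ and $U=(\sigma,w)$. Since $\delta/\ell=\eta^{-1}$ and $\eps\delta/\ell^2=1$, the system \eqref{NS} becomes
\begin{equation}\label{SNS}
U_\tau+\eta^{-1}\big(\cA U+Q_j(w)\partial_jU\big)=\big(0,F(U)\big),\qquad
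F(U)=e^{-\sigma}\big(\cL w+q(\nabla w)\big).
\end{equation}
Here, for $a=(\ba,a_4)\in\bbr^3\times\bbr$,
\begin{align*}
\cA U&=(\dv\bv,\ \nabla\theta,\ 0),\\
Q_j(a)\partial_jU&=\big(\ba\cdot\nabla\sigma,\ \ \ba\cdot\nabla\bv+a_4\nabla\sigma,\ \
\ba\cdot\nabla\theta+(\gamma-1)a_4\dv\bv\big),\\
\cL w&=\big(\mu\Delta\bv+(\mu+\lambda)\nabla\dv\bv,\ \ (\gamma-1)\kappa\Delta\theta\big),\\
q(\nabla w)&=(\gamma-1)\Big(\boldsymbol 0,\ \ \frac\mu2|\nabla\bv+(\nabla\bv)^\top|^2+\lambda(\dv\bv)^2\Big).
\end{align*}
The $5\times5$ matrices $Q_j(a)$ are linear in $a$, and $q$ is quadratic.

\subsection{Smooth rarefaction wave}
Define $s=s(\tau,y_1)$ by
\begin{equation}\label{char}
\eta y_1=\frac{x_1}\delta=s+\tau B_0(s).
\end{equation}
This is possible because $J:=1+\tau B_0'(s)\ge1$. The function $\bar B=B_0(s)$ solves the Burgers equation $\bar B_\tau+\eta^{-1}\bar B\partial_1\bar B=0$. We put
\[
(\bar\rho,\bar\bv,\bar\theta)=\Gamma(\bar B),\qquad
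\bar U=(\bar\sigma,\bar w)=(\ln\bar\rho,\bar\bv,\bar\theta),\qquad
\bar c=(\gamma\bar\theta)^{1/2},\qquad \bar p=\bar\rho\bar\theta .
\]
Thus $\bar U$ is bounded, $\bar\rho\ge\rho_-$ and $\bar\theta\ge\theta_-$.

\begin{lemma}\label{lem-wave}
The function $\bar U$ solves \eqref{SNS} with zero right-hand side and has the following properties.

{\rm(i)} With $\omega:=\eta^{-1}\partial_1\bar v_1$,
\[
\omega>0,\qquad \eta^{-1}\partial_1\bar\sigma=\frac\omega{\bar c},\qquad
\eta^{-1}\partial_1\bar\theta=(\gamma-1)\frac{\bar\theta\omega}{\bar c}.
\]

{\rm(ii)} For $n\ge1$ and $\tau\ge0$,
\[
\|\partial_1^n\bar U\|_{L^\infty}\le\frac{C\eta^n}{1+\tau},\qquad
\|F(\bar U)\|_{H^n(\bbr)}\le\frac{C\eta^{3/2}}{1+\tau}.
\]

{\rm(iii)} For $\tau>0$ we have $|\Gamma(\bar B)-\Gamma(B^r)|\le C\tau^{-1}\ln(2+\tau)$. Moreover, $\Gamma(\bar B)-\Gamma(B^r)$ and $\partial_1^n\bar U$, $n\ge1$, belong to $C([0,\infty);L^2(\bbr))$.
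\end{lemma}

\begin{proof}
Part (i) follows by differentiating \eqref{curve}, since $\partial_1\bar v_1=\frac2{\gamma+1}\partial_1\bar B>0$. Inserting (i) and $\bar U_\tau=-\eta^{-1}(\bar v_1+\bar c)\partial_1\bar U$ into the left-hand side of \eqref{SNS} gives zero.

For (ii), note that
\[
\partial_1=\eta J^{-1}\partial_s,\qquad B_0''=-2B_0'\tanh s,\qquad
\partial_sJ^{-1}=2J^{-1}(1-J^{-1})\tanh s .
\]
By induction, $\partial_1^n\bar U=\eta^nB_0'J^{-n}g_n(\tanh s,J^{-1})$, where $g_n$ is a smooth function on $[-1,1]\times[0,1]$. Hence
\begin{equation}\label{point}
|\partial_1^n\bar U|\le C\eta^nB_0'(s)J^{-n},\qquad n\ge1.
\end{equation}
The first bound follows because $B_0'/J\le C/(1+\tau)$. Each term of $F(\bar U)$, or of one of its derivatives, carries at least two derivatives in total. By \eqref{point} it is bounded by $C\eta^2B_0'J^{-2}$. Now $dy_1=\eta^{-1}J\,ds$, and $B_0'(s)$ is comparable to $r=e^{-2|s|}$. Therefore
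\[
\|F(\bar U)\|_{H^n(\bbr)}^2\le C\eta^3\int_\bbr\frac{(B_0')^2}{J^3}\,ds
\le C\eta^3\int_0^1\frac{r\,dr}{(1+\tau r)^3}=\frac{C\eta^3}{2(1+\tau)^2}.
\]

For (iii), \eqref{char} gives $x_1/t=\bar B+s/\tau$. Thus $B^r$ lies between $\bar B$ and $\bar B+s/\tau$, and also between $\bar B$ and $B_\pm$ when $\pm s\ge0$. It follows that
\begin{equation}\label{dist}
|\bar B-B^r|\le\min\big\{|s|/\tau,\ Ce^{-2|s|}\big\}.
\end{equation}
We use the first bound if $|s|\le\ln(2+\tau)$ and the second otherwise. Finally, $|s|\ge\eta|y_1|-C\tau$, so the continuity in $L^2$ follows from \eqref{point}, \eqref{dist} and dominated convergence.
\end{proof}

\subsection{Products and local existence}
Let $G$ denote either $\bbr$ or $\Omega_\ell$. When $G=\bbr$, all functions depend on $y_1$ only, and norms and integrals are taken over the line. The constants in the embeddings $H^2(G)\subset L^\infty(G)$ and $H^1(G)\subset L^4(G)$ do not depend on $\ell\le1$, because $\Omega_\ell$ is tiled by cubes with side length in $[1,2]$. For $k\ge2$ we deduce that
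\begin{equation}\label{prod}
\|\partial^\beta u\,\partial^{\beta'}g\|\le C\|u\|_k\|g\|_n
\qquad\text{if }|\beta|+|\beta'|\le n\le k .
\end{equation}
Indeed, the two factors lie in Sobolev spaces whose orders are nonnegative integers with sum at least $2$. So either one factor is in $H^2$, or both are in $H^1$. In particular $\|ug\|_n\le C\|u\|_k\|g\|_n$, and $H^k(G)$ is an algebra. Both bounds clearly also hold with $\|u\|_{W^{n,\infty}}$ in place of $\|u\|_k$.

Perturbations are written as $\Phi=(\varphi,\psi)$ with $\psi=(\Psi,\xi)$, in parallel with $U=(\sigma,w)$ and $w=(\bv,\theta)$. They belong to the space
\[
\Pi_k(\tau_1)=\big\{\Phi\in C([0,\tau_1];H^k(G)):\ \nabla\psi\in L^2(0,\tau_1;H^k(G))\big\}.
\]
We recall the standard local theory; see \cite{So,MN,K}, and \cite{LWW} for the setting of $\bbr\times\bbt^2$. No uniformity in $\eta$ or $\delta$ is asserted.

\begin{lemma}\label{lem-loc}
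Fix $\eta$, $\delta$ and $k\ge2$. If $U_0-\bar U(0)\in H^k(G)$ and $\inf\theta_0>0$, then for some $\tau_1>0$ the system \eqref{SNS} has a unique solution with $U(0)=U_0$, $U-\bar U\in\Pi_k(\tau_1)$ and $\inf\theta>0$. It can be continued as long as $\|U-\bar U\|_k$ and $\|1/\theta\|_{L^\infty}$ remain bounded. If $U_0-\bar U(0)\in\bigcap_nH^n(G)$, it is $C^\infty$ on its whole interval of existence.
\end{lemma}

\section{Proof of Theorem \ref{main}}

We formulate the stability problem so that it covers both of our applications. Fix $k\ge2$ and $G$. By a {\it profile with error $f$} we mean a planar function $\tilde U=(\tilde\sigma,\tilde w)=\bar U+Z$ on $[0,T/\delta]$ that satisfies
\begin{equation}\label{prof}
\begin{gathered}
\tilde U_\tau+\eta^{-1}\big(\cA\tilde U+Q_j(\tilde w)\partial_j\tilde U\big)=\big(0,F(\tilde U)-f\big),\\
\sup_{0\le\tau\le T/\delta}\|Z(\tau)\|_{W^{k+1,\infty}}\le\eta\delta,
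\end{gathered}
\end{equation}
where $Z=(z_0,z)\in C([0,T/\delta];H^{k+2}(\bbr))$ and $f\in C([0,T/\delta];H^k(G))$. For a solution $U$ of \eqref{SNS} with initial value $U_0$, set
\[
\Phi=(\varphi,\psi)=U-\tilde U,\qquad
M=\|U_0-\tilde U(0)\|_k+\int_0^{T/\delta}\|f\|_k\,d\tau .
\]

\begin{theorem}[Existence and uniform stability]\label{stab}
There exist $\eta_1,m_1>0$, independent of $\eta$, $\delta$ and the profile, with the following property. If \eqref{par} holds, $\eta\le\eta_1$ and $M\le m_1\eps^{1/2}$, then $U$ exists on $[0,T/\delta]$, $\Phi\in\Pi_k(T/\delta)$, and
\[
\sup_{0\le\tau\le T/\delta}\|\Phi(\tau)\|_k\le C_TM .
\]
\end{theorem}

Granting this for the moment, we prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eta}, the conditions \eqref{par} and $\eta\le\eta_1$ hold when $\eps_0$ is small.

{\it Step 1: the planar solution.} We apply Theorem \ref{stab} with $G=\bbr$, with $k+2$ in place of $k$, and with
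\[
\tilde U=\bar U,\qquad f=F(\bar U),\qquad U_0=\bar U(0).
\]
Lemma \ref{lem-wave}(ii) and \eqref{eta} give
\begin{equation}\label{M1}
M\le C\eta^{3/2}\ln(1+T/\delta)\le C_T\,\eta\delta\,|\ln\eps|^{-1/4}.
\end{equation}
Since $\eta\delta\le\eps^{1/2}$, the theorem applies for small $\eps_0$. It yields an exact solution $V(\tau,y_1)$ of \eqref{SNS} on $[0,T/\delta]$. After decreasing $\eps_0$ once more, we have on this interval
\[
\|V-\bar U\|_{W^{k+1,\infty}}\le C\|V-\bar U\|_{H^{k+2}(\bbr)}
\le C_T\,\eta\delta\,|\ln\eps|^{-1/4}\le\eta\delta .
\]
Thus $V$ is a profile with error $f=0$ for the index $k$, and $V(0)=\bar U(0)$.

{\it Step 2: the three-dimensional solution.} We apply Theorem \ref{stab} with $G=\Omega_\ell$ and $\tilde U=V$, taking $U_0$ from \eqref{data}. By \eqref{hyp},
\[
\|\zeta(\ell\,\cdot)\|_k^2=\ell^{-3}\sum_{|\alpha|\le k}\ell^{2|\alpha|}
\|\partial_x^\alpha\zeta\|_{L^2(\Omega)}^2\le m_0\eps .
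\]
The last four components of $\Phi(0)$ are those of $\zeta$. The first is $\ln(1+\zeta_\rho/\bar\rho(0))$, where $\zeta_\rho$ is the density component of $\zeta$. Expanding the logarithm in the algebra $H^k$, we find that $M\le C(m_0\eps)^{1/2}$. This is at most $m_1\eps^{1/2}$ if $m_0$ is small. Hence $U$ exists on $[0,T/\delta]$, and
\begin{equation}\label{close}
\|U-\bar U\|_{L^\infty}\le C\|\Phi\|_k+\eta\delta\le C_T\,\eps^{1/2}.
\end{equation}

{\it Step 3: the original variables.} The cross-section of $\Omega_\ell$ is compact, so $U-\bar U=\Phi+(V-\bar U)\in\Pi_k(T/\delta)$. Together with $\rho-\bar\rho=\bar\rho(e^{\sigma-\bar\sigma}-1)$ and Lemma \ref{lem-wave}(iii), this proves \eqref{reg}. The lower bounds on $\rho^\eps,\theta^\eps$ follow from \eqref{close}, and uniqueness and smoothness follow from Lemma \ref{lem-loc}. By \eqref{close} and Lemma \ref{lem-wave}(iii),
\[
\big|(\rho^\eps,\bv^\eps,\theta^\eps)-(\rho^r,\bv^r,\theta^r)\big|
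\le C_T\,\eps^{1/2}+C\,\frac\delta t\ln\Big(2+\frac t\delta\Big),\qquad 0<t\le T.
\]
This implies \eqref{rate}, because $\delta\ge\eps^{1/2}$.

For the last assertion, let $\delta=\eps^b|\ln\eps|$ and take any family $\zeta\in\bigcap_nH^n(\Omega)$ for which the sum in \eqref{hyp} is $o(\eps^{5/2}\delta^{3/2})$. The above applies to this one family for every $T$. Its life span therefore tends to infinity as $\eps\to0$, and it converges at every point of $\bbr^+\times\Omega$.
\end{proof}

\begin{remark}
If planar solutions are sufficient, one application of Theorem \ref{stab} is enough, and one may take $\delta=\eps^{1/3}|\ln\eps|^2$. Then $\eta=\eps^{1/3}|\ln\eps|^{-1}\le\delta$, and the first inequality in \eqref{M1} gives $M\le C_T\eps^{1/2}|\ln\eps|^{-1/2}$. Step 3 shows that $V$ converges at the rate $\eps^{1/3}|\ln\eps|^3$. Step 2 is what admits non-planar data.
\end{remark}

Theorem \ref{stab} is in turn a consequence of the following estimate.

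\begin{proposition}[Uniform {\it a priori} estimate]\label{apriori}
There exist $\eta_1>0$ and $C_T\ge1$, independent of $\eta$, $\delta$ and the profile, with the following property. Assume \eqref{par} and $\eta\le\eta_1$. Let $U$ solve \eqref{SNS} on $[0,\tau_1]$, where $\tau_1\le T/\delta$, and suppose that $\Phi\in\Pi_k(\tau_1)$ satisfies
\begin{equation}\label{PA}
\sup_{0\le\tau\le\tau_1}\|\Phi(\tau)\|_k\le\eps^{1/2}=\eta\delta^{1/2}.
\end{equation}
Then $\sup_{0\le\tau\le\tau_1}\|\Phi(\tau)\|_k\le C_TM$.
\end{proposition}

To deduce Theorem \ref{stab}, take $m_1=1/(2C_T)$ and let $U$ be the maximal solution given by Lemma \ref{lem-loc}. Initially $\|\Phi\|_k\le\frac12\eps^{1/2}$, and the proposition improves \eqref{PA} to this same bound. By continuity, \eqref{PA} holds on every subinterval $[0,\tau_1]$ of $[0,T/\delta]$ on which $U$ exists. In particular $\|U-\bar U\|_k$ stays bounded, and $\theta\ge\theta_--C\eta\ge\theta_-/2$ if $\eta_1$ is small. So $U$ extends to $[0,T/\delta]$ and satisfies the stated bound.

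\section{Proof of the Uniform {\it a priori} Estimate in Proposition \ref{apriori}}

Put $a=(\ba,a_4)=w-\bar w=z+\psi$. Subtracting \eqref{prof} from \eqref{SNS}, we obtain
\begin{equation}\label{pert}
\cP\Phi=-\eta^{-1}Q_j(a)\partial_j\Phi-\eta^{-1}Q_1(\psi)\partial_1Z+(0,K+f),
\end{equation}
where
\begin{align*}
\cP\Phi&:=\Phi_\tau+\eta^{-1}\big(\cA\Phi+Q_j(\bar w)\partial_j\Phi+Q_1(\psi)\partial_1\bar U\big)
-(0,\bar\rho^{-1}\cL\psi),\\
K&:=F(U)-F(\tilde U)-\bar\rho^{-1}\cL\psi .
\end{align*}
The linear operator $\cP$ involves only the explicit wave $\bar U$. So do the inner products
\[
\langle X,Y\rangle=\int_GWX\cdot Y\,dy,\qquad
\langle X,Y\rangle_k=\sum_{|\alpha|\le k}\langle\partial^\alpha X,\partial^\alpha Y\rangle,
\]
whose weight is
\[
W=\bar\rho\,\operatorname{diag}\Big(\bar\theta,1,1,1,\frac1{(\gamma-1)\bar\theta}\Big).
\]
We have $C^{-1}\le W\le C$ and $|\nabla W|\le C\eta$. Throughout this section,
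\[
N=\|\Phi\|_k,\qquad D=\|\nabla\psi\|_k,\qquad \cE=\langle\Phi,\Phi\rangle_k,
\]
so that $\cE$ is comparable to $N^2$.

We compute as if $\Phi$ were smooth. This is legitimate in $\Pi_k(\tau_1)$ for the usual reasons. For $|\alpha|\le k$, the function $\partial^\alpha\psi$ lies in $L^2_\tau H^1$ and its time derivative lies in $L^2_\tau H^{-1}$, so integrals against it are read as dualities. The function $\partial^\alpha\varphi\in C_\tau L^2$ solves a transport equation with velocity in $L^2_\tau W^{1,\infty}$ and source in $L^2_\tau L^2$, so its energy identity holds by Friedrichs' commutator lemma.

\subsection{Lower order estimate}
The first lemma is a property of the operator $\cP$ and does not use the equation \eqref{pert}.

\begin{lemma}\label{lem-low}
There is a constant $\nu>0$, independent of $\eta$ and $\delta$, such that every $\Phi=(\varphi,\psi)$ satisfies
\[
\frac12\frac d{d\tau}\langle\Phi,\Phi\rangle+\nu\|\nabla\psi\|^2
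\le\langle\cP\Phi,\Phi\rangle+C\eta^2\|\Phi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\cT=\partial_\tau+\eta^{-1}\bar v_1\partial_1$ and $e_1=(1,0,0)$. By Lemma \ref{lem-wave}(i),
\[
\cP\Phi=\cT\Phi
+\frac1\eta\begin{pmatrix}\dv\Psi\\ \bar\theta\nabla\varphi+\nabla\xi\\ (\gamma-1)\bar\theta\dv\Psi\end{pmatrix}
+\omega\begin{pmatrix}\Psi_1/\bar c\\ (\Psi_1+\xi/\bar c)e_1\\ (\gamma-1)(\bar\theta\Psi_1/\bar c+\xi)\end{pmatrix}
-\begin{pmatrix}0\\ \bar\rho^{-1}\cL\psi\end{pmatrix}.
\]
Denote by $I_1,\dots,I_4$ the inner products of these four terms with $\Phi$, signs included. The Euler equations for $\bar U$ give $\cT\bar\theta=-(\gamma-1)\omega\bar\theta$, and $\frac d{d\tau}\int\bar\rho g=\int\bar\rho\,\cT g$ for any function $g$. Using also $\eta^{-1}\partial_1\bar p=\gamma\bar p\,\omega/\bar c$, we find
\begin{align*}
I_1&=\frac12\frac d{d\tau}\langle\Phi,\Phi\rangle
+\frac12\int\bar\rho\omega\Big((\gamma-1)\bar\theta\varphi^2-\frac{\xi^2}{\bar\theta}\Big),\\
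I_2&=\frac1\eta\int\big(\bar p\dv(\varphi\Psi)+\bar\rho\dv(\xi\Psi)\big)
=-\int\bar\rho\omega\,(\gamma\bar\theta\varphi+\xi)\frac{\Psi_1}{\bar c},\\
I_3&=\int\bar\rho\omega\Big(\Psi_1^2+\frac{\xi^2}{\bar\theta}
+(\bar\theta\varphi+2\xi)\frac{\Psi_1}{\bar c}\Big).
\end{align*}
With $\chi=\big((\gamma-1)\bar\theta\varphi^2+\xi^2/\bar\theta\big)^{1/2}$, their sum is
\[
I_1+I_2+I_3=\frac12\frac d{d\tau}\langle\Phi,\Phi\rangle
+\int\bar\rho\omega\Big[\Psi_1^2+\frac{\chi^2}2
+\big(\xi-(\gamma-1)\bar\theta\varphi\big)\frac{\Psi_1}{\bar c}\Big].
\]
The Cauchy-Schwarz inequality gives $|\xi-(\gamma-1)\bar\theta\varphi|\le(\gamma\bar\theta)^{1/2}\chi=\bar c\chi$. The bracket is therefore at least $\Psi_1^2-|\Psi_1|\chi+\chi^2/2\ge0$. Since $\omega>0$, the last integral is nonnegative. Finally, as $\mu+\lambda>0$ and $|\nabla\bar\theta|\le C\eta$,
\[
I_4=\mu\|\nabla\Psi\|^2+(\mu+\lambda)\|\dv\Psi\|^2
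+\kappa\int\nabla\xi\cdot\nabla\Big(\frac\xi{\bar\theta}\Big)
\ge\nu\|\nabla\psi\|^2-C\eta^2\|\xi\|^2 .\qedhere
\]
\end{proof}

\subsection{Derivative estimates}
We next commute $\cP$ with derivatives.

\begin{lemma}\label{lem-high}
We have
\[
\frac12\cE'+\nu D^2\le\langle\cP\Phi,\Phi\rangle_k+\frac C{1+\tau}ND+C\eta(N+D)^2 .
\]
\end{lemma}

\begin{proof}
Let $|\alpha|\le k$. Since $\bar U$ depends only on $(\tau,y_1)$, the Leibniz rule gives
\begin{equation}\label{comm}
\cP\partial^\alpha\Phi=\partial^\alpha\cP\Phi-X_\alpha+r_\alpha,\qquad
X_\alpha=\alpha_1\eta^{-1}Q_j(\partial_1\bar w)\,\partial_j\partial^{\alpha-e_1}\Phi,
\end{equation}
where $X_\alpha=0$ if $\alpha_1=0$. The remainder $r_\alpha$ is a linear combination of products
\[
\eta^{-1}(\partial_1^{n+1}\bar U)\,\partial^\beta\Phi
\quad\text{and}\quad(\partial_1^n\bar\rho^{-1})\,\partial^\beta\nabla\psi,
\qquad 1\le n\le k,\quad|\beta|\le k.
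\]
By Lemma \ref{lem-wave}(ii), $\|r_\alpha\|\le C\eta(N+D)$ and $\|X_\alpha\|\le CN/(1+\tau)$.

Suppose that $\alpha_1\ge1$. The first component of $X_\alpha$ is $\alpha_1\omega\,\partial^\alpha\varphi$, and its contribution to $\langle X_\alpha,\partial^\alpha\Phi\rangle$ is nonnegative. The other components are paired with $\partial^\alpha\psi$, and $\|\partial^\alpha\psi\|\le D$ because $|\alpha|\ge1$. Thus
\[
-\langle X_\alpha,\partial^\alpha\Phi\rangle\le\frac C{1+\tau}ND .
\]
Now apply Lemma \ref{lem-low} to $\partial^\alpha\Phi$, insert \eqref{comm}, and sum over $\alpha$.
\end{proof}

\subsection{Nonlinear estimates}
It remains to bound the right-hand side of \eqref{pert}.

\begin{lemma}\label{lem-non}
Under the assumptions of Proposition \ref{apriori},
\[
|\langle\cP\Phi,\Phi\rangle_k|\le
C\big(\delta N^2+\delta^{1/2}ND+\eta(N+D)^2+\|f\|_kN\big).
\]
\end{lemma}

\begin{proof}
By \eqref{prof}, the terms $\eta^{-1}Q_1(\psi)\partial_1Z$ and $f$ contribute at most $C\delta N^2$ and $C\|f\|_kN$. For the other two terms we note that, by \eqref{prof} and \eqref{PA},
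\begin{equation}\label{small}
\eta^{-1}N\le\delta^{1/2},\qquad \eta^{-1}\|a\|_{L^\infty}\le C\delta^{1/2},\qquad
\|\nabla a\|_{L^\infty}\le C(\eta\delta+D).
\end{equation}

{\it The convective term.} For $|\alpha|\le k$ write
\[
\partial^\alpha\big(Q_j(a)\partial_j\Phi\big)=\partial_j\big(Q_j(a)\partial^\alpha\Phi\big)+H_\alpha .
\]
Here $H_\alpha$ is a linear combination of products $\partial^\beta\nabla a\,\partial^{\beta'}\Phi$ with $|\beta|+|\beta'|=|\alpha|$. Since $\nabla a=\nabla z+\nabla\psi$, the bounds \eqref{prof} and \eqref{prod} give $\|H_\alpha\|\le C(\eta\delta+D)N$. By \eqref{small},
\begin{equation}\label{H}
\eta^{-1}|\langle H_\alpha,\partial^\alpha\Phi\rangle|
\le C\eta^{-1}(\eta\delta+D)N^2\le C\big(\delta N^2+\delta^{1/2}ND\big).
\end{equation}
In the last four components of $\eta^{-1}\partial_j(Q_j(a)\partial^\alpha\Phi)$ we integrate by parts. The derivative falls on $\partial^\alpha\psi$ or on $W$, so these components contribute at most
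\[
C\eta^{-1}\|a\|_{L^\infty}N(D+\eta N)\le C\big(\delta^{1/2}ND+\eta N^2\big).
\]
The first component is $\eta^{-1}\dv(\ba\,\partial^\alpha\varphi)$, and it contributes
\[
\frac1\eta\int\bar p\,\partial^\alpha\varphi\,\dv(\ba\,\partial^\alpha\varphi)
=\frac1{2\eta}\int(\bar p\dv\ba-\ba\cdot\nabla\bar p)\,|\partial^\alpha\varphi|^2 .
\]
By \eqref{small} this is at most $C\eta^{-1}(\eta\delta+D)N^2+C\eta N^2$ in absolute value, and the first summand was estimated in \eqref{H}.

{\it The viscous term.} From the definition of $F$,
\[
K=(e^{-\sigma}-e^{-\bar\sigma})\cL\psi
+e^{-\sigma}\big(q(\nabla w)-q(\nabla\tilde w)\big)+(e^{-\varphi}-1)F(\tilde U).
\]
We estimate the three terms in $H^{k-1}$, using \eqref{prod} and the bounds
\[
N\le\eta,\qquad \|Z\|_{W^{k+1,\infty}}\le\eta,\qquad
\|\nabla\tilde U\|_{W^{k,\infty}}\le C\eta.
\]
Multiplication by $\sigma-\bar\sigma=z_0+\varphi$ has norm at most $C\eta$ on $H^{k-1}$. By the exponential series, the same is true of multiplication by $e^{-\sigma}-e^{-\bar\sigma}$. Hence the first term is bounded by $C\eta D$, and multiplication by $e^{-\sigma}$ has norm at most $C$. Since $q$ is quadratic, the second term is bounded by
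\[
C\big(\|\nabla\tilde w\|_{W^{k-1,\infty}}+\|\nabla\psi\|_{k-1}\big)\|\nabla\psi\|_k\le C\eta D .
\]
The third term is bounded by $C\|e^{-\varphi}-1\|_k\|F(\tilde U)\|_{W^{k-1,\infty}}\le C\eta N$. Thus $\|K\|_{k-1}\le C\eta(N+D)$. Integrating by parts once in the terms with $|\alpha|=k$, we conclude that
\[
|\langle(0,K),\Phi\rangle_k|\le C\|K\|_{k-1}\|\psi\|_{k+1}\le C\eta(N+D)^2 .\qedhere
\]
\end{proof}

We can now finish the proof of Proposition \ref{apriori}. Since $\eta\le\delta$, Lemmas \ref{lem-high} and \ref{lem-non} give
\[
\frac12\cE'+\nu D^2\le C\Big(\delta^{1/2}+\frac1{1+\tau}\Big)ND
+C\delta N^2+C\eta D^2+C\|f\|_kN .
\]
Choose $\eta_1$ so that $C\eta_1\le\nu/4$, and apply Young's inequality to the first term on the right. Then
\[
\cE'+\nu D^2\le C\Big(\delta+\frac1{(1+\tau)^2}\Big)\cE+C\|f\|_k\,\cE^{1/2}.
\]
The integral of $\delta+(1+\tau)^{-2}$ over $[0,T/\delta]$ is at most $T+1$. Gronwall's inequality therefore yields
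\[
\sup_{0\le\tau\le\tau_1}\cE(\tau)^{1/2}
\le e^{C(T+1)}\Big(\cE(0)^{1/2}+C\int_0^{\tau_1}\|f\|_k\,d\tau\Big)\le C_TM .
\]
This proves Proposition \ref{apriori}, and with it Theorems \ref{stab} and \ref{main}. \qed

\begin{thebibliography}{00}

\bibitem{BWX} Bian, X.-X., Wang, Y. and Xie, L.-L.: \textit{Vanishing viscosity limit to planar rarefaction wave with vacuum for 3D compressible Navier-Stokes equations.} Commun. Math. Anal. Appl., doi:10.4208/cmaa.2022-0020 (2023).

\bibitem{CC} Chen, G.-Q., Chen, J.: \textit{Stability of rarefaction waves and vacuum states for the multidimensional Euler equations.} J. Hyperbolic Differ. Equ. {\bf 4}, 105-122 (2007).

\bibitem{DHLX} Duan, R., Huang, F., Li, R. and Xu, L.: \textit{Nonlinear stability and time-decay rates of planar rarefaction waves for the full compressible Navier-Stokes-Fourier system in $\bbr^3$.} arXiv:2611.10749 (2026).

\bibitem{FKV} Feireisl, E., Kreml, O. and Vasseur, A.: \textit{Stability of the isentropic Riemann solutions of the full multidimensional Euler system.} SIAM J. Math. Anal. {\bf 47}, 2416-2425 (2015).

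\bibitem{GHLW} Gong, G., He, L., Liu, L. and Wang, S.: \textit{Vanishing dissipation limit of planar contact discontinuities for the Navier-Stokes-Fourier system in $\bbr^3$.} arXiv:2612.27879 (2026).

\bibitem{HLWX} Hou, M., Liu, L., Wang, S. and Xu, L.: \textit{Vanishing viscosity limit to the planar rarefaction wave with vacuum for 3-D full compressible Navier-Stokes equations with temperature-dependent transport coefficients.} arXiv:2308.03156 (2023).

\bibitem{HL} Huang, F. M., Li, X.: \textit{Zero dissipation limit to rarefaction waves for the 1-D compressible Navier-Stokes equations.} Chin. Ann. Math. Ser. B {\bf 33}, 385-394 (2012).

\bibitem{JNS} Jiang, S., Ni, G. X. and Sun, W. J.: \textit{Vanishing viscosity limit to rarefaction waves for the Navier-Stokes equations of one-dimensional compressible heat-conducting fluids.} SIAM J. Math. Anal. {\bf 38}, 368-384 (2006).

\bibitem{K} Kawashima, S.: \textit{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics.} Doctoral thesis, Kyoto University (1983).

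\bibitem{KMN} Kawashima, S., Matsumura, A. and Nishihara, K.: \textit{Asymptotic behavior of solutions for the equations of a viscous heat-conductive gas.} Proc. Japan Acad. Ser. A {\bf 62}, 249-252 (1986).

\bibitem{KM} Klainerman, S., Majda, A.: \textit{Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids.} Comm. Pure Appl. Math. {\bf 34}, 481-524 (1981).

\bibitem{LWW2} Li, L.-A., Wang, D. and Wang, Y.: \textit{Vanishing viscosity limit to the planar rarefaction wave for the two-dimensional compressible Navier-Stokes equations.} Commun. Math. Phys. {\bf 376}, 353-384 (2020).

\bibitem{LWW3} Li, L.-A., Wang, D. and Wang, Y.: \textit{Vanishing dissipation limit to the planar rarefaction wave for the three-dimensional compressible Navier-Stokes-Fourier equations.} arXiv:2101.04291 (2021).

\bibitem{LWW} Li, L.-A., Wang, T. and Wang, Y.: \textit{Stability of planar rarefaction wave to 3D full compressible Navier-Stokes equations.} Arch. Rational Mech. Anal. {\bf 230}, 911-937 (2018).

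\bibitem{MN} Matsumura, A., Nishida, T.: \textit{The initial value problem for the equations of motion of viscous and heat-conductive gases.} J. Math. Kyoto Univ. {\bf 20}, 67-104 (1980).

\bibitem{MNh} Matsumura, A., Nishihara, K.: \textit{Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas.} Japan J. Appl. Math. {\bf 3}, 1-13 (1986).

\bibitem{So} Solonnikov, V. A.: \textit{On solvability of an initial-boundary value problem for the equations of motion of a viscous compressible fluid.} In: Studies on Linear Operators and Function Theory, Vol. 6 (in Russian), Nauka, Leningrad, 128-142 (1976).

\bibitem{X90} Xin, Z.-P.: \textit{Asymptotic stability of planar rarefaction waves for viscous conservation laws in several dimensions.} Trans. Amer. Math. Soc. {\bf 319}, 805-820 (1990).

\bibitem{X93} Xin, Z.-P.: \textit{Zero dissipation limit to rarefaction waves for the one-dimensional Navier-Stokes equations of compressible isentropic gases.} Comm. Pure Appl. Math. {\bf 46}, 621-665 (1993).

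\end{thebibliography}
\end{document}
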